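\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kF}{k_\mathrm{F}}

\begin{document}
\title{Localization crossover in 2D Si systems: An Ioffe-Regel inequality for interacting electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the many-body Hamiltonian of 2D electrons with Coulomb interactions and remote random charges, we derive bounds on the strong localization crossover. We use neither the Born approximation nor linear screening, and we do not assume the Ioffe-Regel-Mott (IRM) criterion. An optical sum rule defines a length $\ell$ that bounds the dielectric localization length from below. We bound $\ell$ explicitly, for any interaction strength and any depth profile of the remote charges. In the smooth-disorder limit we prove that $\ell\ge l_\mathrm{t}/2$, where $l_\mathrm{t}$ is the Boltzmann transport mean free path, and that the constant $1/2$ is sharp. The crossover is then controlled by $\kF\sqrt{l_\mathrm{q}l_\mathrm{t}}$, where $l_\mathrm{q}$ is the quantum mean free path, and the proposed criterion $\kF l_\mathrm{q}=1$ overestimates the critical density $n_\mathrm{c}$ by a diverging factor. For the crossover defined by $\ell$, the critical density and Boltzmann resistance scale with mobility as $n_\mathrm{c}\propto\mu_\mathrm{m}^{-1/2}$ and $\rho_\mathrm{c}\propto\mu_\mathrm{m}^{1/4}$. Within Born theory we also obtain a closed relation among $n_\mathrm{c}$, $\rho_\mathrm{c}$ and $\mu_\mathrm{m}$ that contains no disorder parameter.
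\end{abstract}

\maketitle

{\em Introduction.}---
Interference in a random potential can stop electrons from diffusing \cite{anderson}. In two dimensions the scaling theory \cite{aalr} replaces the mobility edge by a crossover from an effective metal to a strongly localized insulator, known as the 2D metal-insulator transition (MIT). Gated Si layers have been tuned through it for five decades \cite{afs,tracy}. The critical density $n_\mathrm{c}$ has fallen as the high-density mobility $\mu_\mathrm{m}$ has improved \cite{sarachik}, while the critical resistance $\rho_\mathrm{c}$ has risen \cite{ahn}.

Ahn and Das Sarma \cite{ahn} explained both trends by imposing the IRM criterion on the quantum mean free path, $\kF l_\mathrm{q}=1$, in place of the transport mean free path $l_\mathrm{t}$. They considered a sheet of impurities of density $n_\mathrm{i}$ at a distance $d$, in the Born approximation with linear screening. They found numerically that $\rho_\mathrm{c}$ decreases with $n_\mathrm{c}$, and that $n_\mathrm{c}\sim\mu_\mathrm{m}^{-p}$ with $0.6<p<1$. Both versions of the criterion are in use \cite{dsh,ahn2,huang}. A third estimate, $n_\mathrm{c}\approx0.1\sqrt{n_\mathrm{i}}/d$, comes from percolation in the classical nonlinear screening model of Efros and coworkers \cite{efros,epb}. Das Sarma recently compared nonlinear Thomas-Fermi theory with the transport IRM criterion, and stressed that their rough agreement is not a theorem \cite{ds26}. For $n_\mathrm{i}d^2\gg1$ the three estimates scale as $n_\mathrm{i}^{2/3}$, $n_\mathrm{i}^{2/5}$ and $n_\mathrm{i}^{1/2}$, respectively. This is the regime in which Ref.~\cite{ahn} obtains $\rho_\mathrm{c}\ll h/e^2$, and none of the three has been derived there from the interacting Hamiltonian with controlled errors.

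We give such a derivation for an upper bound on $n_\mathrm{c}$. The starting point is Hopfield's sum rule \cite{hopfield}, combined with known inequalities between optical moments \cite{swm,sms,onishi,verma}. The new step is a nonperturbative evaluation of the Hopfield moment in the disordered interacting ground state (Theorem 1). It selects Efros's density scale and expresses it as an IRM criterion for the geometric mean of $l_\mathrm{q}$ and $l_\mathrm{t}$. Separately, we turn the numerical findings of Ref.~\cite{ahn} into exact statements of Born theory for arbitrary impurity profiles (Theorem 2).

{\em Theory.}---
We set $\hbar=e^2/\kappa=1$, where $\kappa$ is the lattice dielectric constant, so the effective mass is $m=1/a_\mathrm{B}$. There are $\mathcal N=nA$ electrons of degeneracy $g$ on a square torus of area $A=L^2$, and $\kF=(4\pi n/g)^{1/2}$. For Si(100), $g=4$. The Hamiltonian is
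\begin{equation}
H=\sum_j\Big[\frac{(\bm p_j+\bm\theta)^2}{2m}+V(\bm r_j)\Big]+\sum_{i<j}v(\bm r_i-\bm r_j),
\label{eq:H}
\end{equation}
where $v(\bm r)=A^{-1}\sum_{\bm q\ne0}(2\pi/q)e^{i\bm q\cdot\bm r}$ and $\bm\theta$ is a boundary twist.

The impurities have charges $Z_\alpha=\pm1$, lateral positions $\bm R_\alpha$ and distances $z_\alpha\ge d>0$ from the plane. They form a Poisson process with an arbitrary profile $N_\mathrm{i}(z)$ of finite total density $n_\mathrm{i}=\int N_\mathrm{i}\,dz$. With the convention $f(\bm r)=\sum_{\bm q}f_{\bm q}e^{i\bm q\cdot\bm r}$, their unscreened potential is
\begin{equation}
V_{\bm q}=-\frac{2\pi}{q}s_{\bm q},\qquad
s_{\bm q}=\frac1A\sum_\alpha Z_\alpha e^{-qz_\alpha-i\bm q\cdot\bm R_\alpha},
\end{equation}
with $V_0=s_0=0$. Thus $s(\bm r)$ is the density that a perfect metal would acquire. Let $\E$ denote the average over impurities and twists. Then $\E|s_{\bm q}|^2=S(q)/A$, where $S(q)=\int N_\mathrm{i}(z)e^{-2qz}dz$. For $0\le a<d$ define
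\begin{equation}
M_j(a)=\int_0^\infty\! q^je^{2qa}S(q)\,dq=\int\frac{j!\,N_\mathrm{i}(z)\,dz}{[2(z-a)]^{j+1}},
\end{equation}
and write $M_j=M_j(0)$. We omit terms that vanish as $L\to\infty$. All bounds hold for every limit point.

The Born rates used in Ref.~\cite{ahn} are
\begin{equation}
\frac1{\tau_\mathrm{q}}=m\langle F(q)\rangle_\phi,\qquad
\frac1{\tau_\mathrm{t}}=m\langle2\sin^2\!\phi\,F(q)\rangle_\phi .
\label{eq:born}
\end{equation}
Here $q=2\kF\sin\phi$, the angle $\phi$ is uniform on $[0,\pi/2]$, $F(q)=S(q)[2\pi/(q+q_\mathrm{TF})]^2$, and $q_\mathrm{TF}=g/a_\mathrm{B}$. The Boltzmann resistivity is $\rho_0/\kF l_\mathrm{t}$, with $\rho_0=2h/ge^2$ and $l_\mathrm{q,t}=\kF\tau_\mathrm{q,t}/m$. For $\kF d\gg1$ and $q_\mathrm{TF}d\gg1$, small angles dominate and the mean free paths tend to
\begin{equation}
l^0_\mathrm{q}=gn/M_0,\qquad l^0_\mathrm{t}=8\pi n^2/M_2 .
\label{eq:l0}
\end{equation}
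For a single sheet these are the standard values $2gnd/n_\mathrm{i}$ and $32\pi n^2d^3/n_\mathrm{i}$ \cite{huang}. In Theorem 1, Eq.~(\ref{eq:l0}) is only a definition.

We measure localization through the exact $T=0$ Kubo conductivity $\sigma(\omega)$ of Eq.~(\ref{eq:H}), averaged with $\E$ and over the two directions. As checked in Step 1 below, $(2m/\pi ne^2)\,\mathrm{Re}\,\sigma(\omega)\,d\omega$ is a probability measure on $\omega\ge0$. We denote its averages by $\langle\cdot\rangle_\sigma$. Two standard lengths are given by
\begin{equation}
\xi(\Omega)=\frac{2\pi n}{m}\Big\langle\frac1{\omega^2+\Omega^2}\Big\rangle_\sigma,\qquad
\lambda^2=\frac1{2m}\Big\langle\frac1\omega\Big\rangle_\sigma .
\end{equation}
The first is $2\pi/\kappa$ times the sheet polarizability at imaginary frequency $\Omega$. We call $\xi=\xi(0)$ the dielectric localization length. For dilute metallic puddles it is of the order of the puddle radius times the area fraction, and it is infinite in a conductor. The second, $\lambda$, is the many-electron localization length \cite{resta,swm}. Define
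\begin{equation}
\omega_0^2=\langle\omega^2\rangle_\sigma,\qquad \ell=\frac{2\pi n}{m\omega_0^2}.
\end{equation}
Jensen's inequality gives
\begin{equation}
\xi(\Omega)\ge\frac{\ell}{1+\Omega^2/\omega_0^2},\qquad
(\kF\lambda)^4\ge\frac{\kF^2\ell}{2q_\mathrm{TF}} .
\label{eq:jensen}
\end{equation}
A large $\ell$ therefore rules out localization on short scales. Since $\xi(\omega_0)\ge\ell/2$, this conclusion does not rest on rare low-frequency resonances.

{\bf Theorem 1.} (i) Let $a=(8\pi n)^{-1/2}<d$ and $\Delta=\sqrt{8\pi}\,n^{3/2}$. For every $a_\mathrm{B}$ and $g$,
\begin{equation}
\ell\ge\frac{4\pi n^2}{M_2(a)+\sqrt{M_4(a)\,[M_0(a)+\Delta]}} .
\label{eq:T1}
\end{equation}
(ii) Let $x=nd/\sqrt{n_\mathrm{i}}$, and suppose that
\begin{equation}
\eta\equiv\frac1{\sqrt n\,d}+\frac{n^{3/2}d}{n_\mathrm{i}}+\frac{a_\mathrm{B}n^2d}{n_\mathrm{i}}+\sqrt{\frac{a_\mathrm{B}}d}\le1 .
\end{equation}
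Then
\begin{equation}
1-C_1\sqrt{\eta+1/x}\;\le\;\frac{l^0_\mathrm{t}}{2\ell}\;\le\;1+C_1\sqrt\eta .
\label{eq:T2}
\end{equation}
Here $C_1$ is an absolute constant times the shape factor $n_\mathrm{i}/(d^3M_2)$, which equals 4 for a single sheet.

Nothing is assumed about the ground state, which may be a liquid, a pinned crystal or a glass. The proof has six steps, in which $C$ denotes absolute constants.

{\em Step 1: Sum rules.} Let $\Pi=\sum_j(p_{jx}+\theta_x)$. An excited state $|\nu\rangle$ at energy $\omega_\nu>0$ has oscillator strength $o_\nu=2|\langle\nu|\Pi|0\rangle|^2/(\mathcal Nm\omega_\nu)$. Degenerate ground states are averaged over. The Drude weight at $\omega=0$ is $1-\sum_\nu o_\nu=(m/\mathcal N)\partial^2E_0/\partial\theta_x^2$ \cite{kohn}. The ground-state energy $E_0$ is periodic in $\theta_x$ and is a minimum of analytic branches, so its slope can only jump downward. The twist-averaged Drude weight is thus nonnegative, and we have a probability measure.

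The operator $\Pi$ commutes with the kinetic energy and with the interaction. Hence \cite{hopfield}
\[
\mathcal Nm\sum_\nu o_\nu\omega_\nu^2=\langle[\Pi,[H,\Pi]]\rangle=\int n(\bm r)\,\partial_x^2V\,d^2r ,
\]
where $n(\bm r)$ is the exact ground-state density. Averaging gives
\begin{equation}
\ell=\frac{4\pi n^2}{B},\qquad B=\frac1A\,\E\!\int n(\bm r)\nabla^2V\,d^2r .
\label{eq:B}
\end{equation}
In particular, $l^0_\mathrm{t}/2\ell=B/M_2$.

{\em Step 2: Lower bound on the energy.} We use the Coulomb inner product $(f,h)=\sum_{\bm q\ne0}(2\pi/q)f_{\bm q}^*h_{\bm q}$ and its norm. The function with coefficients $q^jf_{\bm q}$ is written $q^jf$. Let $P_a$ multiply $f_{\bm q}$ by $e^{-qa}$. For $a>0$ it is convolution with a positive kernel of unit integral. Put
\[
f=P_a[n(\bm r)-n],\qquad s'=P_{-a}s .
\]
Then $\E\|q^js'\|^2=M_{2j}(a)$, the impurity energy per area is $-(f,s')$, and
\begin{equation}
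B=\E(f,q^2s').
\label{eq:Bf}
\end{equation}

Following Onsager's smearing idea \cite{onsager}, we write $v=P_{2a}v+(v-P_{2a}v)$. The second term is the periodization of $1/r-1/\sqrt{r^2+4a^2}\ge0$ minus its mean $4\pi a/A$. It contributes at least $-2\pi an^2$ per area. The first term is a positive quadratic form in the density operator, less the self-energy $n/4a$ per area. The expectation of this form is at least its value $\|f\|^2/2$ at the mean density. Our choice of $a$ gives $4\pi an^2+n/2a=\Delta$. Therefore
\begin{equation}
2E_0/A\ge2t_0+\|f-s'\|^2-\|s'\|^2-\Delta ,
\label{eq:low}
\end{equation}
where $t_0\ge0$ is the least kinetic energy per area at the given twist.

{\em Step 3: Proof of (i).} A plane-wave determinant with kinetic energy $At_0$ has uniform density, zero impurity and Hartree energies, and nonpositive exchange energy. So $E_0/A\le t_0$, and Eq.~(\ref{eq:low}) yields
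\begin{equation}
\E\|f-s'\|^2\le M_0(a)+\Delta .
\label{eq:apriori}
\end{equation}
By Eq.~(\ref{eq:Bf}), $B=M_2(a)+\E(f-s',q^2s')$. The Cauchy-Schwarz inequality now gives Eq.~(\ref{eq:T1}).

{\em Step 4: Nonlinear screening is a contraction.} Let $\mathcal K$ be the set of mean-zero distributions $h$ with $\|h\|<\infty$ and $n+h\ge0$. It is closed and convex, and it contains $0$ and $f$. Let $f_*$ be the point of $\mathcal K$ nearest to $s$. The density $n+f_*$ is that of the classical screening model \cite{efros,epb}, depleted regions included. Convexity gives
\begin{equation}
\|f-f_*\|^2\le\|f-s\|^2-\|f_*-s\|^2 .
\label{eq:proj}
\end{equation}

Projection onto a closed convex set does not increase distances, so $\|f_*\|\le\|s\|$. This projection also commutes with translations. For every shift $\bm u$ we therefore have
\[
\|f_*(\cdot+\bm u)-f_*\|\le\|s(\cdot+\bm u)-s\| .
\]
Divide by $|\bm u|$, let $\bm u\to0$ along each axis, and add the squares. The result is $\|qf_*\|\le\|qs\|$, and hence
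\begin{equation}
\E(f_*,q^2s)\le\E\|qs\|^2=M_2 .
\label{eq:contr}
\end{equation}
This holds however large the depleted area is.

{\em Step 5: The exact density is close to the classical one.} Assume $\eta\le1$. Then $a<d/5$, so $M_j(a)\le Cn_\mathrm{i}/d^{j+1}$ for $j\le6$. Put $w=\sqrt{a_\mathrm{B}d}$ and $h=P_wf_*$. The function $n+h$ is smooth and nonnegative. Since $qe^{-2qw}/2\pi\le1/w$, the spatial mean of $h^2$ is at most $\|s\|^2/w$.

Let $G(\bm r)\propto\max(1-r^2/a^2,0)$ with $\int G^2=1$, so that $\int|\nabla G|^2=6/a^2$. Let $|\bm k,\bm R\rangle$ be the wave packet $G(\bm r-\bm R)e^{i(\bm k-\bm\theta)\cdot(\bm r-\bm R)}$ on the torus. For each of the $g$ flavors take the coherent-state density matrix \cite{liebtf}
\[
\gamma=\int d^2R\int_{k^2<4\pi[n+h(\bm R)]/g}\frac{d^2k}{(2\pi)^2}\,|\bm k,\bm R\rangle\langle\bm k,\bm R| .
\]
The packets resolve the identity, so $0\le\gamma\le1$. The total particle number is $\mathcal N$. The density is $n+Kf_*$, where $K$ is $P_w$ followed by convolution with $G^2$. The kinetic energy per area is
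\[
\frac{\pi a_\mathrm{B}}{gA}\int(n+h)^2d^2r+\frac{3a_\mathrm{B}n}{a^2}\le Ca_\mathrm{B}\Big(n^2+\frac{\|s\|^2}{w}\Big)\equiv t_1 .
\]

Lieb's variational principle \cite{lieb} states that, for a nonnegative pair potential, $E_0$ is at most the Hartree-Fock energy of any one-body density matrix between $0$ and $1$ with trace $\mathcal N$. We apply it to $v+C/L\ge0$ and drop the exchange term. Removing the added constant leaves an error $O(n/L)$ per area. Thus
\begin{equation}
2E_0/A\le2t_1+\|Kf_*-s\|^2-\|s\|^2 .
\label{eq:up}
\end{equation}

The multiplier of $K$ obeys $|K_q|\le1$ and $|1-K_q|\le q(a+w)$. Write $Kf_*-s=K(f_*-s)+(Ks-s)$. Using $\|f_*-s\|\le\|s\|$ and $\|Ks-s\|\le2\|s\|$, we get
\[
\|Kf_*-s\|^2\le\|f_*-s\|^2+4\|s\|\,\|Ks-s\| .
\]
Combining this with Eqs.~(\ref{eq:low}), (\ref{eq:proj}) and (\ref{eq:up}) gives
\[
\|f-f_*\|^2\le4\|s\|\,\|Ks-s\|+2(f,s'-s)+\Delta+2t_1 .
\]
To average it we use
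\begin{align*}
\E\|Ks-s\|^2&\le(a+w)^2M_2,\\
\E\|q^j(s'-s)\|^2&\le a^2M_{2j+2}(a),\\
\E\|f\|^2&\le4M_0(a)+2\Delta\le Cn_\mathrm{i}/d .
\end{align*}
The second line follows from $e^{qa}-1\le qae^{qa}$, and the third from Eq.~(\ref{eq:apriori}). By Cauchy-Schwarz,
\begin{equation}
\E\|f-f_*\|^2\le C\eta\,n_\mathrm{i}/d .
\label{eq:close}
\end{equation}
Now split Eq.~(\ref{eq:Bf}) as
\[
B=\E(f_*,q^2s)+\E(f-f_*,q^2s)+\E\big(f,q^2(s'-s)\big).
\]
The same estimates bound the last two terms, so
\begin{equation}
|B-\E(f_*,q^2s)|\le C\sqrt\eta\,n_\mathrm{i}/d^3 .
\label{eq:Bcl}
\end{equation}
Equations (\ref{eq:contr}) and (\ref{eq:Bcl}) prove the right inequality in Eq.~(\ref{eq:T2}).

{\em Step 6: Sharpness.} Let $c(s)$ be $s(\bm r)$ clipped to the interval $[-n/2,n/2]$, and let $y=s-c(s)$. The function $c(s)$ minus its mean lies in $\mathcal K$, so $\|f_*-s\|\le\|y\|$. We estimate the short and long wavelengths of $y$ separately.

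The field $s(\bm r)$ has mean zero and variance at most $n_\mathrm{i}/8\pi d^2$. One impurity changes it by at most $1/2\pi d^2$, so its fourth cumulant is at most $(2\pi d^2)^{-2}$ times the variance. Since $|y|\le s^2/2n$,
\[
\E\,y(\bm r)^2\le C\delta^2n_\mathrm{i}/d^2,\qquad \delta=1/x+1/(nd^2).
\]

Adding one impurity changes $s$ by a function of $L^1$ norm at most 2. Because $y$ is a 1-Lipschitz function of $s$, the coefficient $y_{\bm q}$ changes by at most $2/A$. The Poincar\'e inequality for Poisson processes \cite{last} bounds the variance of a functional by its mean squared change on adding a point, integrated against the intensity. Here the total intensity is $n_\mathrm{i}A$, and $\E y_{\bm q}=0$ for $\bm q\neq0$ by translation invariance. Hence $\E|y_{\bm q}|^2\le4n_\mathrm{i}/A$.

Splitting the norm at $q=Q=\delta/d$, we obtain
\[
\E\|y\|^2\le4n_\mathrm{i}Q+(2\pi/Q)\,\E\,y(\bm r)^2\le C\delta\,n_\mathrm{i}/d .
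\]
Therefore
\[
\E(f_*,q^2s)\ge M_2-\sqrt{M_4\,\E\|y\|^2}\ge M_2-C\sqrt\delta\,n_\mathrm{i}/d^3 .
\]
As $\delta\le1/x+\eta$, Eq.~(\ref{eq:Bcl}) gives the left inequality in Eq.~(\ref{eq:T2}). This proves Theorem 1.

Our second theorem concerns the Born rates (\ref{eq:born}) at arbitrary $\kF d$ and $q_\mathrm{TF}d$, and here $d=0$ is allowed. Consider samples that share a profile and differ in $n_\mathrm{i}$, so that $\mu_\mathrm{m}\propto1/n_\mathrm{i}$ at a fixed reference density. Suppose the crossover is located by
\begin{equation}
\kF\,l_\mathrm{q}^{1-\beta}l_\mathrm{t}^{\beta}=X,\qquad0\le\beta<1,
\label{eq:crit}
\end{equation}
and let $\rho_\mathrm{c}$ be the Boltzmann resistivity there. The criterion of Ref.~\cite{ahn} has $\beta=0$ and $X=1$. Define $p=-d\ln n_\mathrm{c}/d\ln\mu_\mathrm{m}$ and $\zeta=-d\ln\rho_\mathrm{c}/d\ln n_\mathrm{c}$.

{\bf Theorem 2.} For any smooth, density-independent $F(q)>0$,
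\begin{equation}
\frac1p=\frac{3-2r}{2-r}+\Big(\frac r{2-r}+\beta\Big)\frac{\zeta}{1-\beta},
\label{eq:law}
\end{equation}
where $r=(X\rho_\mathrm{c}/\rho_0)^{1/(1-\beta)}$. For screened Coulomb impurities with any profile, and $\beta=0$, one has $5/8<p<1$.

To prove this, put $\alpha_\mathrm{q,t}=d\ln\tau_\mathrm{q,t}/d\ln n$. Differentiating Eq.~(\ref{eq:born}) gives
\[
\frac{1-2\alpha_\mathrm{q}}{\tau_\mathrm{q}}-\frac{1-\alpha_\mathrm{t}}{\tau_\mathrm{t}}
=m\big\langle F\cos2\phi+qF'\cos^2\!\phi\big\rangle_\phi=0,
\]
because the integrand is $\partial_\phi(F\sin\phi\cos\phi)$. Equation (\ref{eq:crit}) implies
\begin{gather*}
r=\tau_\mathrm{q}/\tau_\mathrm{t},\qquad \zeta=(1-\beta)(\alpha_\mathrm{t}-\alpha_\mathrm{q}),\\
1/p=1+\alpha_\mathrm{q}+\beta(\alpha_\mathrm{t}-\alpha_\mathrm{q}).
\end{gather*}
Eliminating $\alpha_\mathrm{q}$ and $\alpha_\mathrm{t}$ yields Eq.~(\ref{eq:law}).

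For the bound on $p$ we need $0<\alpha_\mathrm{q}<3/5$. Both $S(q)$ and $(q+q_\mathrm{TF})^{-2}$ are positive mixtures of decaying exponentials, and so is their product. Hence $1/\tau_\mathrm{q}$ is a positive mixture of the functions
\[
J(t)=\int_0^1e^{-tu}W(u)\,du,\qquad W=(1-u^2)^{-1/2},
\]
with $t\propto\sqrt n$. It suffices to show that $0<-tJ'<\frac65J$. The first inequality is immediate. The second says that $\int_0^1(tu-\frac65)e^{-tu}W\,du<0$, which is clear for $t\le6/5$.

For larger $t$, write $W=1+(W-1)$. The first part contributes $-[\frac15+(t-\frac15)e^{-t}]/t<-0.2/t$. For the second part, note that $b(b-\frac65)e^{-b}<0.28$ for all $b\ge0$, the maximum being at $b=(8+\sqrt{34})/5$. Since $\int_0^1(W-1)\,du/u=\ln2$, this part contributes less than $0.28\ln2/t<0.2/t$. This proves Theorem 2.

{\em Results.}---
We first examine the point $\kF l_\mathrm{q}=1$. For a single sheet, Eq.~(\ref{eq:T1}) implies
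\begin{equation}
\ell\ge\frac{(1-a/d)^3\;l^0_\mathrm{t}}{2+\big[24\,(1+\sqrt{2/g}\;\kF l^0_\mathrm{q})\big]^{1/2}} .
\label{eq:sheet}
\end{equation}
Take $g=4$, fix $n$, and let $d$ grow with $n_\mathrm{i}$ adjusted to keep $\kF l_\mathrm{q}=1$. Reference \cite{ahn} assigns this point the small critical resistance $\rho_\mathrm{c}=\rho_0/\kF l_\mathrm{t}\simeq\rho_0/(2\kF d)^2$. For large $d$, Eqs.~(\ref{eq:jensen}) and (\ref{eq:sheet}) give
\begin{equation}
\kF\xi\ge\frac{\rho_0}{8.5\,\rho_\mathrm{c}},\qquad
(\kF\lambda)^4\ge\frac{\kF}{17\,q_\mathrm{TF}}\,\frac{\rho_0}{\rho_\mathrm{c}} .
\end{equation}
As the predicted $\rho_\mathrm{c}$ goes to zero, both lengths diverge in units of the Fermi wavelength, and $\xi/d$ diverges too. In this limit $\kF l_\mathrm{q}=1$ does not signal strong localization.

We next locate the crossover. The correlation length of the disorder is $d_*=(M_0/2M_2)^{1/2}$, which equals $d$ for a single sheet. Equation (\ref{eq:l0}) gives the identity
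\begin{equation}
\frac{l^0_\mathrm{t}}{2d_*}=\kF\sqrt{l^0_\mathrm{q}l^0_\mathrm{t}} .
\label{eq:gm}
\end{equation}
Fix any threshold $X>0$. Let $n_\mathrm{c}$ be the supremum of the densities at which $\ell\le Xd_*$, and let $n_X$ be the density at which Eq.~(\ref{eq:gm}) equals $X$. For a single sheet,
\begin{equation}
n_X=\sqrt{\frac X{16\pi}}\,\frac{\sqrt{n_\mathrm{i}}}d .
\end{equation}
By the smooth-disorder limit we mean $D=n_\mathrm{i}d^2\to\infty$ and $a_\mathrm{B}/d\to0$, at a fixed shape of the profile in $z/d$.

{\bf Corollary.} In the smooth-disorder limit,
\begin{equation}
1-\frac{C_2}{X^{1/4}}\le\liminf\frac{n_\mathrm{c}}{n_X}\le\limsup\frac{n_\mathrm{c}}{n_X}\le1,
\label{eq:cor}
\end{equation}
where $C_2$ depends only on the shape. Since $\xi\ge\ell$, the upper bound also holds for the crossover defined by $\xi\le Xd_*$.

For the proof, note that
\[
\eta=(x^{-1/2}+x^{3/2})D^{-1/4}+x^2a_\mathrm{B}/d+\sqrt{a_\mathrm{B}/d}
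\]
tends to zero uniformly on compact ranges of $x>0$. For $D\ge1$ and $x\ge1$, Eq.~(\ref{eq:T1}) gives $\ell/d\ge x^{5/4}/C$. Thus $\ell>Xd_*$ for all $x$ above some $x_1(X)$ that does not depend on $D$. For $x\le x_1$ and $n\ge(1+\epsilon)n_X$, with any fixed $\epsilon>0$, the right inequality in Eq.~(\ref{eq:T2}) eventually gives $\ell>Xd_*$ as well. This is the upper bound.

For the lower bound we may take $X$ large and $n_X/2\le n\le n_X$, so that $x$ is of order $\sqrt X$. In the limit, the left inequality in Eq.~(\ref{eq:T2}) gives $\ell/d_*\le X(n/n_X)^2[1+O(X^{-1/4})]$. This is below $X$ at $n=(1-C_2X^{-1/4})n_X$ for a suitable $C_2$, which proves Eq.~(\ref{eq:cor}).

The many-body problem thus selects $\beta=1/2$ in Eq.~(\ref{eq:crit}). The density defined by $\kF l_\mathrm{q}=1$ exceeds the upper bound $n_X$ by a factor proportional to $D^{1/6}$. The density defined by $\kF l_\mathrm{t}=1$ is smaller than $n_X$ by a factor proportional to $D^{1/10}$, the same slow drift as in Ref.~\cite{ds26}. For $X=1$ the bound is $0.141\sqrt{n_\mathrm{i}}/d$, close to the percolation estimate \cite{epb}. For noninteracting particles in a smooth potential, it was already understood qualitatively that trapping begins when $l_\mathrm{t}$ falls to the correlation length \cite{shapiro}.

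The Boltzmann resistivity at $n_X$ is
\begin{equation}
\rho_X=\frac{\rho_0}{X}\sqrt{\frac{l^0_\mathrm{q}}{l^0_\mathrm{t}}}=\frac{\rho_0}{2X\kF d_*} .
\end{equation}
Because this resistivity decreases with density, $\rho_X$ is an asymptotic lower bound on $\rho_\mathrm{c}$. For any fixed, sufficiently large $X$, Eq.~(\ref{eq:cor}) gives, up to bounded factors,
\begin{equation}
n_\mathrm{c}\propto\mu_\mathrm{m}^{-1/2},\qquad
\rho_\mathrm{c}\propto n_\mathrm{c}^{-1/2}\propto\mu_\mathrm{m}^{1/4}.
\end{equation}
In the same regime $\kF l_\mathrm{q}=1$ gives $n_\mathrm{c}\propto\mu_\mathrm{m}^{-2/3}$ and $\rho_\mathrm{c}\propto1/n_\mathrm{c}$. The trends identified in Ref.~\cite{ahn} therefore survive, with different exponents. By Theorem 2, no impurity profile can make that criterion produce $p=1/2$.

Away from the limit, Eq.~(\ref{eq:law}) allows the criteria to be tested without fitting an impurity profile. With $X=1$ it reads
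\begin{align}
\beta=0:&\quad p=\frac{2-r}{3-2r+r\zeta},&& r=\frac{\rho_\mathrm{c}}{\rho_0},\\
\beta=\tfrac12:&\quad p=\frac{2-r}{3-2r+(2+r)\zeta},&& r=\frac{\rho_\mathrm{c}^2}{\rho_0^2}.
\end{align}
The first line shows that the curve $\rho_\mathrm{c}(n_\mathrm{c})$ in Fig.~1 of Ref.~\cite{ahn} determines the separately computed exponent $p$. Both lines give $p=1$ for short-range disorder, where $r=1$ and $\zeta=0$.

These results have three limits. First, a large $\ell$ excludes localization on the scale $d_*$, but a small $\ell$ does not prove localization. The crossover defined by $\ell$ is bounded on both sides for large $X$, whereas the one defined by $\xi$ is bounded only from above. Second, $\rho_\mathrm{c}$ is the Boltzmann resistivity at the crossover, as in Ref.~\cite{ahn}, and we do not calculate the exact dc resistance. Third, the criteria separate slowly. For $n_\mathrm{i}=10^{13}\,\mathrm{cm}^{-2}$ and $d=10$ nm one has $D=10$. The $\beta=0$ and $\beta=1/2$ densities from Eq.~(\ref{eq:l0}) then differ by less than a factor of two, and $\eta$ is not small. For such devices, and for impurities at the interface, the geometric-mean criterion is an interpolation between the limit treated here and the usual IRM criterion.

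{\em Conclusions.}---
We have proved an Ioffe-Regel inequality for interacting 2D electrons with remote Coulomb disorder. In the smooth-disorder limit, the dielectric localization length is at least half the Boltzmann transport mean free path. This remains true where $\kF l_\mathrm{q}\ll1$ and where screening is strongly nonlinear. The resulting upper bound on the critical density is set by $\kF\sqrt{l_\mathrm{q}l_\mathrm{t}}$. It lies at the percolation scale, parametrically below the quantum-lifetime estimate, and it preserves the observed tendency of dirtier samples to cross over at higher density and lower resistance.

\end{document}
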